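# Exact localization threshold of an electromagnetically induced moiré lattice near commensurate twist angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the localization-delocalization transition (LDT) of the fundamental mode in a two-dimensional photonic moiré lattice induced through electromagnetically induced transparency (EIT). The twist angle approaches an arbitrary Pythagorean angle through Diophantine values, and the lattice may have any depth. The complex band structure of the commensurate lattice defines two tunnelling actions, $S_x$ in position space and $S_k$ in momentum space. We prove that the mode is exponentially localized if $S_x>S_k$ and quasiperiodic if $S_x<S_k$. The difference $S_x-S_k$ increases strictly with the amplitude ratio of the sublattices, so the limiting threshold is unique. At small twist it is fixed by two integrals of Mathieu characteristic values. For linear response and large depth $p$ it is asymptotic to $4\pi^{-1/2}p^{-1/4}e^{-2\sqrt p}$ at every Pythagorean angle.

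## I. Introduction

Confining light without defects, disorder or nonlinearity is a long-standing aim of photonics. Moiré lattices achieve it. Two twisted square patterns at a non-Pythagorean angle support localized modes once the second pattern is strong enough [1,2].

Recently, Tian *et al.* [3] proposed to induce such a lattice in a tripod atomic medium. They found a threshold in the amplitude ratio $\alpha$ by simulation and related it to flat bands of a Pythagorean approximant. Thresholds in related non-separable models have also been located numerically [2,4,5], and Ref. [2] observed that the threshold barely depends on the angle. Rigorous work covers weak potentials [6], and strong potentials in one dimension [7] or on lattices [8]. Closest to our result, Fedotov and Klopp [9] decided the spectral type of one-dimensional adiabatic operators by comparing two tunnelling coefficients. A similar comparison underlies the renormalization scheme of Ref. [10]. The method of Ref. [9] uses monodromy matrices, which are not available in the plane.

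In this work, we locate the transition in the two-dimensional continuum, exactly in the limit of nearly commensurate twist. To our knowledge, no threshold of a non-separable continuum moiré lattice has been derived before. We replace monodromy matrices by the positivity of the EIT lattice in both position and momentum space. We also use the phase-space reduction of Helffer and Sjöstrand [11], Ginibre's duplicated variables [12], and a Newton scheme in the spirit of Ref. [6].

## II. Effective model

The tripod susceptibility is [3]

$$\chi=-\frac{N|\mu_{14}|^2}{\epsilon_0}\Big[\Delta_s+\frac{i\Gamma}{2}+\frac{|\Omega_c|^2/4}{\Delta_c-\Delta_s}+\frac{|\Omega_p|^2/4}{\Delta_p-\Delta_s}\Big]^{-1}.$$

We make two choices. First, we take $\Delta_c>\Delta_s$ and $\Delta\equiv-\Delta_s-|\Omega_p|^2/[4(\Delta_p-\Delta_s)]\gg\Gamma$, and neglect absorption. Second, we delay the rotated beams so as to cancel the phase $e^{\pm i\theta}$ acquired by their circular polarization. Then $|\Omega_c|^2=\Omega_0^2I$. With lengths in units of the inverse transverse wave number, and a constant dropped, the signal obeys

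$$i\partial_z\psi=-(\nabla^2+V)\psi,\qquad V=\frac{pI}{1-\eta I},\qquad I=\sum_{j=1,2}(\cos r_j+\alpha\cos r_j')^2. \tag{1}$$

Here $r'=R_\theta r$, $\eta=\Omega_0^2/[4\Delta(\Delta_c-\Delta_s)]$, and the depth $p$ is proportional to $N\eta/\Delta$. Linear response corresponds to $\eta=0$ at fixed $p$. The *fundamental mode* is a positive solution of $(\nabla^2+V)\psi=\beta\psi$, where $\beta$ is the top of the spectrum.

Identify $\mathbb R^2$ with $\mathbb C$. The harmonics $e^{i(\nu_1\cdot r+\nu_2\cdot r')}$ of $V$ have nonnegative coefficients. These are nondecreasing in $\alpha$ and invariant under $\nu\to i\nu$. The harmonics generate a rank-two module over $\mathbb Z[i]$, with wave vectors $k_\theta(\nu)=\nu_1+e^{-i\theta}\nu_2$.

Fix a Pythagorean angle $\theta_0$, allowing $\theta_0=0$. Choose a basis $\nu^f,\nu^s$ of the module with $k_{\theta_0}(\nu^s)=0$. Put $\zeta=k_\theta(\nu^s)/k_\theta(\nu^f)$ and $\varepsilon=|\zeta|$, which is of order $|\theta-\theta_0|$. In the coordinate $x=\overline{k_\theta(\nu^f)}\,r$,

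$$\nabla^2+V=\kappa\nabla_x^2+f(x,Dx),\qquad f(x,X)=\sum_{g,m\in\mathbb Z^2}c_{g,m}e^{i(g\cdot x+m\cdot X)}. \tag{2}$$

Here $\kappa=|k_\theta(\nu^f)|^2$, and $D$ is multiplication by $\bar\zeta$. The coefficients $c_{g,m}\ge0$ do not depend on $\theta$, and their support generates $\mathbb Z^4$. As $\theta\to\theta_0$, $\kappa\to\kappa_0$ and $D/\varepsilon$ tends to a rotation $\pm O$.

We call $\theta$ *admissible* if

$$\operatorname{dist}(n/\zeta,\mathbb Z[i])\ge\varepsilon^3|n|^{-3}\qquad(0\ne n\in\mathbb Z[i]). \tag{3}$$

As $\theta$ varies, $1/\zeta$ runs along a straight line. On a unit segment of it, each $n$ excludes a length $O(\varepsilon^3|n|^{-3})$. Hence admissible angles have density one at $\theta_0$.

Let $\Lambda(K,X)$ be the principal eigenvalue of $\kappa_0(\nabla+iK)^2+f(\cdot,X)$ on the torus $\mathbb T^2$, and let $\Lambda_0=\Lambda(0,0)$. We need two complex continuations:

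- For $K=ia$ and real $X$, the semigroup is positive in $x$.
- For real $K$ and $X=ib$, it is positive in the Fourier basis.

In both cases Perron–Frobenius theory makes $\Lambda$ real, simple and analytic, and even and convex in $a$ or $b$. Giving $K$ (respectively $X$) a real part can only decrease the modulus of the semigroup kernel. Moreover,

$$\Lambda(K,0)<\Lambda_0\quad(K\notin\mathbb Z^2),\qquad \Lambda(0,X)\le\Lambda_0-c\operatorname{dist}(X,2\pi\mathbb Z^2)^2. \tag{4}$$

The first inequality is classical. For the second, write $\Lambda_0-\Lambda(0,X)$ as the twisted Dirichlet form of the Fourier matrix. Then apply the Cauchy–Schwarz inequality along cycles in $g$ whose total $m$ is a unit vector.

We assume that, for some $\rho$,

$$\sum c_{g,m}e^{2\rho(|g|+|m|)}<\infty,\qquad \Lambda(K,ib)>\Lambda_0\ \text{ for }|b|=\rho. \tag{5}$$

For $\eta=0$ this holds for every $\alpha>0$, since the same cycles force $\Lambda(K,ib)\to\infty$ as $|b|\to\infty$. It therefore holds on any compact range of $\alpha>0$ when $\eta$ is small enough.

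Define two Hamiltonians, both $\mathbb Z^2$-periodic in $\xi$:

$$H_x(\xi,q)=\Lambda(iO^Tq/2\pi,\,2\pi\xi),\qquad H_k(\xi,q)=\Lambda(\xi,\,iOq).$$

For each, let $d(\xi,\xi')$ be the distance with line element $\max\{q\cdot d\xi:H(\xi,q)\le\Lambda_0\}$. The points of $\mathbb Z^2$ are called wells. The tunnelling actions are

$$S_x=\min_{0\ne j\in\mathbb Z^2}d_x(0,j),\qquad S_k=\min_{0\ne j\in\mathbb Z^2}d_k(0,j). \tag{6}$$

They are positive by (4), and they depend only on the commensurate lattice. We use two standard facts [13]. The function $d(\mathbb Z^2,\cdot)$ satisfies $H(\xi,\nabla d)\le\Lambda_0$ almost everywhere. Every Lipschitz viscosity subsolution $\varrho$ of this inequality satisfies $\varrho(\xi')-\varrho(\xi)\le d(\xi,\xi')$.

## III. Localization-delocalization transition

**Theorem.** *Fix $\theta_0,p,\eta,\alpha$ satisfying (5). Parts (a) and (b) hold for every admissible $\theta$ close enough to $\theta_0$.*

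*(a) If $S_x>S_k$, the fundamental mode decays exponentially.*

*(b) If $S_x<S_k$, the fundamental mode is quasiperiodic and lies between two positive constants. There is no square-integrable mode at $\beta$.*

*(c) $S_x-S_k$ is strictly increasing in $\alpha$. It thus changes sign at no more than one value $\alpha_c(\theta_0)$.*

In case (a), let $\psi$ be the mode and let $\psi_{\rm in}$ be a normalized Gaussian beam. Their overlap is nonzero and its modulus is conserved. Hölder's inequality then bounds the inverse participation ratio at every distance:

$$\int|\psi_{\rm in}(z)|^4\ge\frac{|\langle\psi,\psi_{\rm in}\rangle|^4}{\|\psi\|_{4/3}^4}>0.$$

The threshold can be made explicit. Let $\mu(K;s)$ be the principal eigenvalue of the Mathieu operator $4(\partial_x+iK)^2+s\cos^2(x/2)$. Put $s(X)=p(1+\alpha^2+2\alpha\cos X)$ and $s_0=s(0)$.

**Corollary.** *Let $\eta=0$.*

*(a) At $\theta_0=0$ and any $p>0$, the threshold exists, lies in $(0,1/2p)$, and is determined by*

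$$\int_0^{2\pi}a(X)\,dX=\int_0^1b(K)\,dK, \tag{7}$$

*where $a,b\ge0$ solve*

$$\mu(ia;s_0)+\mu(0;s(X))=2\mu(0;s_0)=\mu(K;s_0)+\mu(0;s(ib)).$$

*(b) For every Pythagorean $\theta_0$, the threshold exists at large $p$, and*

$$\alpha_c(\theta_0)=\frac{4}{\sqrt\pi}\,p^{-1/4}e^{-2\sqrt p}\,[1+o(1)]\qquad(p\to\infty). \tag{8}$$

To see why the actions decide the phase, we reduce (2) to a lattice of moiré cells. Its hopping is governed by $e^{-S_x/\varepsilon}$ and its on-site modulation by $e^{-S_k/\varepsilon}$. Below, $S=\min(S_x,S_k)$, and $c,C>0$ denote constants independent of $\varepsilon$.

### A. The top band

On $L^2(\mathbb T^2_x\times\mathbb R^2_X)$ consider

$$\mathcal A=\kappa(\nabla_x+D^T\nabla_X)^2+f(x,X).$$

It commutes with the translations $T_n$ of $X$ by $2\pi n$, and with multiplication $M_g$ by $e^{ig\cdot(D^{-1}X-x)}$. The operators $W_\tau=T_nM_g$, $\tau=(n,g)\in\mathbb Z^4$, form a group up to phases. We decompose $\mathcal A$ into fibres in two ways.

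*Position representation.* On the line $(x-s,Dx)$, with $s\in\mathbb T^2$, $\mathcal A$ acts as $A_s=\kappa\nabla^2+f(x-s,Dx)$. The operator (2) is $A_0$. Here $M_g=e^{ig\cdot s}$, while $T_n$ shifts both $x$ and $s$ by $x_n=2\pi D^{-1}n$. The slow variable is $\xi=X/2\pi$.

*Momentum representation.* Fourier transformation gives variables $(g,K)\in\mathbb Z^2\times\mathbb R^2$, with $K=-iD^T\nabla_X$. Then $\mathcal A$ has diagonal $-\kappa|g+K|^2$ and jumps by $(g',D^Tm)$ with amplitude $c_{g',m}$. The fibres are the cosets of $K$ modulo $D^T\mathbb Z^2$. Here $T_n$ is a phase on each fibre, while $M_g$ shifts $K$ by $g$. The slow variable is $\xi=K$.

In both representations the semigroup improves positivity on each fibre. Conjugating by $e^{q\cdot\xi/\varepsilon}$ and freezing $\xi$ gives a periodic operator with principal eigenvalue $H(\xi,q)+o(1)$. The normalized Gaussian $\Phi\propto e^{-|X|^2/2\varepsilon}$ is nonnegative in both representations and concentrated at $\xi=0$. Fibres carry the uniform probability measure.

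**Lemma 1.** *The top of the spectrum of $\mathcal A$ is a band of width $o(\varepsilon)$ at $\Lambda_0+O(\varepsilon)$, separated from the rest by $c\varepsilon$. If $P$ is its projection, the vectors $W_\tau P\Phi$ form a Riesz basis of $\operatorname{Ran}P$, with bounds uniform in $\varepsilon$.*

*Proof.* We use the factorization method of Ref. [14]. Let $u(x;X)>0$ be the normalized cell eigenfunction, and put $U(x)=u(x-s;Dx)$. Then $A_sU=[\Lambda(0,Dx)+\varepsilon\rho_1+O(\varepsilon^2)]U$, with $\rho_1$ smooth and periodic in $(x-s,Dx)$. The form of $\Lambda_0-A_s$ on $Uv$ is

$$\int U^2\big\{\kappa|\nabla v|^2+[\Lambda_0-\Lambda(0,Dx)-\varepsilon\rho_1+O(\varepsilon^2)]|v|^2\big\}.$$

Restrict it to $|Dx-2\pi n|_\infty<3\pi/2$ with Dirichlet conditions. Set $x=x_n+\varepsilon^{-1/2}y$ and divide by $\varepsilon$. By (4) this is a periodic homogenization problem with a confining potential at least $c|y|^2-C$.

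Its eigenvalues and eigenfunctions therefore converge to those of a shifted harmonic oscillator, whose ground state is simple and positive. The limit does not depend on the offset of the periodic coefficients. Hence the convergence is uniform in $s$ and $n$.

Cut off the ground states to obtain normalized $v_n$ with disjoint supports. On their span, $A_s$ acts as a common constant up to $o(\varepsilon)$. A partition of unity on the scale of moiré cells costs $O(\varepsilon^2)$. So on the orthogonal complement $A_s$ lies at least $c\varepsilon$ lower.

This gives the band, and $\|P-\sum_n|v_n\rangle\langle v_n|\|=o(1)$ on each fibre. The matrix $\langle v_n,T_{n'}\Phi\rangle$ converges in norm to a positive multiple of the identity. Thus the $PT_n\Phi$ form a Riesz basis on each fibre. Since $M_g=e^{ig\cdot s}$, the lemma follows. ∎

### B. Tunnelling bounds

In Lemmas 2 and 3, $H$, $d$ and $S_\bullet$ refer to either representation.

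**Lemma 2.** *For small $\delta>0$ there is a smooth cutoff $\Theta(\xi)$ with*

$$\|P[\mathcal A,\Theta]P\|\le C_\delta e^{-(S_\bullet-C\delta)/\varepsilon},\qquad\|[\Theta,P]\|\le C_\delta e^{-c/\varepsilon}.$$

*It equals 1 near $0$ and vanishes near all other wells, on neighbourhoods independent of $\delta$.*

*Proof.* Mollify $(1-\delta)(d(\mathbb Z^2,\xi)-\delta)_+$. This gives a periodic $\varphi\ge d(\mathbb Z^2,\cdot)-C\delta$ that vanishes near the wells. By convexity and (4), $H(\xi,\nabla\varphi)<\Lambda_0$ off the wells. Choose a smooth periodic $Q\ge0$, positive at the wells and supported where $\varphi=0$. Then $H(\xi,\nabla\varphi)-Q<\Lambda_0$ everywhere.

Let $\mathcal A^\varphi=e^{\varphi/\varepsilon}(\mathcal A-Q)e^{-\varphi/\varepsilon}$, and let $E$ lie in the band. By Bloch decomposition and kernel domination, the frozen versions of $E-\mathcal A^\varphi$ have uniformly bounded inverses. Glue these inverses with a partition of unity of mesh $\sqrt\varepsilon$ in $\xi$. The freezing errors and commutators are $O(\sqrt\varepsilon)$, using (5) for long jumps. Thus $\|(E-\mathcal A^\varphi)^{-1}\|\le C_\delta$. In position space the inverse is also bounded into $H^1$. Now

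$$e^{\varphi/\varepsilon}P=(E-\mathcal A^\varphi)^{-1}\big[QP+e^{\varphi/\varepsilon}P(E-\mathcal A)P\big],$$

and $\|(E-\mathcal A)P\|\to0$. Hence $\|e^{\varphi/\varepsilon}P\|\le C_\delta$, also into $H^1$ in position space.

Let $\Theta$ fall from 1 to 0 in the region $S_\bullet/2-\delta\le d(0,\xi)\le S_\bullet/2$. There $\varphi\ge S_\bullet/2-C\delta$. In position space $[\mathcal A,\Theta]$ is supported in this region, which proves the first bound.

In momentum space, a jump contributes only if the segment $[K,K']$ meets this region. Since $|\nabla\varphi|<\rho$, we then have $\varphi(K)+\varphi(K')\ge S_\bullet-C\delta-\rho\varepsilon|m|$. The sum over jumps converges by (5), which again proves the first bound.

In the same way, $\|[\mathcal A,\Theta]P\|\le C_\delta e^{-(S_\bullet/2-C\delta)/\varepsilon}$. The spectral gap converts this into the bound on $[\Theta,P]$, at the cost of a factor $C/\varepsilon$. ∎

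A *block* is a period square of a position fibre, or a site with $|g+K|\le1$ of a momentum fibre.

**Lemma 3.** *Let $\psi>0$ satisfy $\mathcal A\psi\le(\Lambda_0+o(1))\psi$ on a fibre. For equal or adjacent blocks, $\inf_{B'}\psi\ge c\int_B\psi$. For blocks at $\xi,\xi'$ in a bounded set, uniformly,*

$$\inf_{B'}\psi\ge e^{-(d(\xi,\xi')+o(1))/\varepsilon}\inf_B\psi.$$

*Proof.* In position space, the first claim follows from $\psi\ge ce^{\mathcal A}\psi$ and the lower bound on the heat kernel. In momentum space, it follows by applying the inequality along a bounded chain of allowed jumps.

The functions $-\varepsilon\ln\inf_B\psi$, normalized at one block, are therefore uniformly Lipschitz in $\xi$. We show that every subsequential limit $\varrho$ is a viscosity subsolution, using perturbed test functions [15].

Suppose that $\varrho-\phi$ has a strict local maximum at $\xi_0$, with $\phi$ smooth and $H(\xi_0,\nabla\phi)>\Lambda_0$. Let $u$ be the principal eigenfunction of the corresponding frozen operator. In momentum space, first truncate the jumps and the range of $g$ to finite sets, large enough that the eigenvalue still exceeds $\Lambda_0$. By (5) and convexity, this is possible also when $|\nabla\phi|\ge\rho$.

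Near $\xi_0$, the function $v=e^{-\phi/\varepsilon}u$ satisfies $\mathcal Av\ge(\Lambda_0+c)v$ on its support, with the jumps so truncated. The ratio $\psi/v$ has an interior local minimum near $\xi_0$. There $\mathcal A\psi/\psi\ge\mathcal Av/v$, because the discarded jumps only increase $\mathcal A\psi$. This is a contradiction, so $\varrho(\xi')-\varrho(\xi)\le d(\xi,\xi')$. ∎

### C. The effective lattice

Assume $S_x\ne S_k$. Call $\tau$ *leading* if $\tau=(j,0)$ when $S_x<S_k$, or if $\tau=(0,j)$ when $S_k<S_x$. Call $j$ *minimal* if $d(0,j)=S$ in the representation with the smaller action.

The minimal vectors generate $\mathbb Z^2$. Indeed, by fourfold symmetry they generate a rank-two lattice $\mathcal L$. If $\mathcal L\neq\mathbb Z^2$, then $S'=d(\mathcal L,\mathbb Z^2\setminus\mathcal L)>S$. Join $0$ to each minimal vector by a path shorter than $S'$, and translate these paths by $\mathcal L$. The resulting doubly periodic connected network must cross its translate by any $n\notin\mathcal L$. The crossing is closer than $S'/2$ to both $\mathcal L$ and $n+\mathcal L$, a contradiction.

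**Lemma 4.** *$\operatorname{Ran}P$ has an orthonormal basis $W_\tau w$, with $w$ real and even. For $\tau\ne0$, the amplitudes $t_\tau=\langle W_\tau w,\mathcal Aw\rangle$ obey:*

1. *$|t_\tau|\le\min(Ce^{-c|\tau|},e^{-(S-o(1))/\varepsilon})$.*
2. *$|t_\tau|\le e^{-(S+c)/\varepsilon}$ if $\tau$ is not leading.*
3. *$t_\tau\ge-e^{-(S+c)/\varepsilon}$ if $\tau$ is leading, and $t_\tau\ge e^{-(S+o(1))/\varepsilon}$ if moreover $j$ is minimal.*

*Proof.* Conjugation by $e^{\sigma\cdot X}$ or $e^{\sigma\cdot K}$ perturbs $\mathcal A$ by a relatively bounded term of size $O(\varepsilon|\sigma|)$. For small fixed $\sigma$ this is less than the gap. The contour formula for $P$ then shows that $N_\tau=\langle W_\tau\Phi,P\Phi\rangle$ and $\langle W_\tau\Phi,\mathcal AP\Phi\rangle$ are $O(e^{-c|\tau|})$.

Lemma 2 also gives $N_\tau=O(e^{-c/\varepsilon})$ for $\tau\ne0$, while $N_0\ge c$. Orthonormalize with the inverse square root of the Gram matrix, expanded as a power series. This yields $w=N_0^{-1/2}P\Phi+O(e^{-c/\varepsilon})$ and $|t_\tau|\le Ce^{-c|\tau|}$. Reality and parity are preserved, so the leading amplitudes are real.

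Let $t=\|(\mathcal A-t_0)P\|$. If $W_\tau$ moves the well in a given representation, then $\Theta w=w$ and $\Theta W_\tau w=0$, up to $O(e^{-c/\varepsilon})$. Hence

$$\langle W_\tau w,[\mathcal A,\Theta]w\rangle=t_\tau+O(te^{-c/\varepsilon}).$$

By Lemma 2, $|t_\tau|\le e^{-(S_\bullet-o(1))/\varepsilon}+Cte^{-c/\varepsilon}$. Sum this over $0<|\tau|\le C/\varepsilon$, and use exponential decay for the remaining terms. We obtain $t\le e^{-(S-o(1))/\varepsilon}$, which proves statements 1 and 2.

For statement 3, work in the representation with action $S$. Both $\Phi_0=\Phi$ and $\Phi_1=W_\tau\Phi$ are nonnegative there. Take $\omega=e^{-(S-c_1)/\varepsilon}$ with $c_1>0$ small, and let $G=(t_0+\omega-\mathcal A)^{-1}$. Expanding $G$ on the band gives

$$\omega^2\langle\Phi_1,G\Phi_0\rangle=N_0t_\tau+O\big(\omega e^{-c/\varepsilon}+t^2/\omega+\omega^2/\varepsilon\big). \tag{9}$$

The error is $O(e^{-(S+c)/\varepsilon})$ for a smaller $c$. Since $G$ preserves positivity, the first bound follows.

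Now fix a fibre. Put $\psi_i=\omega G\Phi_i$, $\psi=\psi_0+\psi_1$ and $v=\psi_0/\psi$. Let $\mathcal E(v)$ be $\kappa\int\psi^2|\nabla v|^2$, or its analogue summed over jumps. The ground-state representation gives

$$\mathcal E(v)=\omega\langle\psi_0,\Phi_0\rangle-\omega\langle\psi_0^2/\psi,\Phi_0+\Phi_1\rangle\le\omega\langle\Phi_0,\psi_1\rangle=\omega^2\langle\Phi_1,G\Phi_0\rangle. \tag{10}$$

We have $\omega G=P+O(e^{-c/\varepsilon})$. The bounds on $N_\tau$ then show, on each fibre, that $\|\psi_i\|\le C$, $\langle\Phi_i,\psi_i\rangle\ge c$ and $\langle\Phi_i,\psi_{1-i}\rangle\le e^{-c/\varepsilon}$.

Since $\Phi_i$ is Gaussian, there is a block $B_i$ within $\varepsilon^{1/4}$ of its well with $\int_{B_i}\psi_i\ge\varepsilon^C$ and $\int_{B_i}\psi_{1-i}\le e^{-c/\varepsilon}$. By Lemma 3, $\inf_{B_i}\psi_i\ge c\varepsilon^C$. So the mean of $v$ tends to 1 on $B_0$ and to 0 on $B_1$.

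For minimal $j$, connect $B_0$ and $B_1$ by $O(1/\varepsilon)$ blocks along a path of length at most $S+\delta$. Apply Lemma 3 to $\psi_0$ on the first half and to $\psi_1$ on the second half. It gives $\psi\ge e^{-(S/2+\delta)/\varepsilon}$ on the whole chain. The Poincaré and Cauchy–Schwarz inequalities then yield $\mathcal E(v)\ge c\varepsilon e^{-(S+2\delta)/\varepsilon}$. Integrate (10) over the fibres, use (9), and let $\delta\to0$. ∎

### D. The two phases

Both cases reduce to an operator on the torus,

$$(Lv)(y)=\sum_{j\in\mathbb Z^2}\ell_j(y)\,v(y+h_j).$$

If $S_x<S_k$, take $h_j=x_j$ and $\ell_j(y)=\sum_gt_{(j,g)}e^{ig\cdot y}$. Then $\mathcal A$ acts on the functions $\sum_nT_n[v(s)w]$ by replacing $v$ with $Lv$.

If $S_k<S_x$, take $h_j=-2\pi D^{-T}j$ and $\ell_j(y)=\sum_nt_{(n,j)}e^{in\cdot(y+h_j)}$. Then $A_0$ acts on $\sum_nv_nT_nw|_{s=0}$ by replacing $v(y)=\sum_n v_ne^{in\cdot y}$ with $Lv$. Restriction to $s=0$ is legitimate, because $A_s$ and its band projection are norm-continuous in $s$.

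In both cases, self-adjointness and the symmetries of $w$ make $\ell_j$ real, with $\ell_{-j}(y+h_j)=\ell_j(y)$. Subtract $t_0$ and multiply by $e^{S/\varepsilon}$. Let $\|v\|_\sigma=\sum|v_n|e^{\sigma|n|}$. For small fixed $\sigma$, Lemma 4 gives $\ell_j=\gamma_j+\tilde\ell_j$, with constants $\gamma_j=\gamma_{-j}\ge0$ and

$$\sum_j(1+|j|^2)\gamma_j\le e^{o(1)/\varepsilon},\qquad\sum_j(1+|j|^2)\|\tilde\ell_j\|_\sigma\le e^{-c/\varepsilon}. \tag{11}$$

Moreover, $\gamma_j\ge e^{-o(1)/\varepsilon}$ for minimal $j$.

**Lemma 5.** *For small $\varepsilon$ and admissible $\theta$, the top of the spectrum of $L$ on $L^2(\mathbb T^2)$ is an eigenvalue. Its eigenfunction is analytic and close to 1.*

*Proof.* Write $\partial_ju=u(\cdot+h_j)-u$. For real $v$,

$$vL(vu)-(vLv)u=-\mathcal D_vu,\qquad\mathcal D_v=\tfrac12\sum_j\partial_j^*\,\ell_j\,v\,v(\cdot+h_j)\,\partial_j. \tag{12}$$

Replacing the coefficients by $\gamma_j$ gives the Fourier multiplier $\Sigma(n)=\sum_j\gamma_j(1-\cos n\cdot h_j)$. The minimal vectors generate $\mathbb Z^2$. Together with (3), this gives

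$$|e^{in\cdot h_j}-1|^2\le e^{o(1)/\varepsilon}|j|^2\Sigma(n),\qquad\Sigma(n)\ge e^{-o(1)/\varepsilon}|n|^{-6}\quad(n\neq0).$$

Suppose that $\|v-1\|_{\sigma'}$ is exponentially small in $1/\varepsilon$, for some $\sigma'\le\sigma$. By (11), on functions of zero mean,

$$\mathcal D_v=\Sigma^{1/2}(1+\mathcal K)\Sigma^{1/2},\qquad\|\mathcal K\|\le\tfrac12,$$

both in $\|\cdot\|_{\sigma'}$ and in $L^2$. Hence $\mathcal D_v\ge0$, and $\|\mathcal D_v^{-1}e\|_{\sigma'-\delta}\le e^{o(1)/\varepsilon}\delta^{-6}\|e\|_{\sigma'}$.

Given an approximate eigenpair with error $e=(L-E)v$, set

$$E_1=\frac{\int ve}{\int v^2},\qquad u=\mathcal D_v^{-1}(ve-E_1v^2).$$

By (12), the pair $v(1+u)$, $E+E_1$ has error exactly $(e-E_1v)u$. Its norm in the narrower strip is at most $e^{o(1)/\varepsilon}\delta^{-6}\|e\|_{\sigma'}^2$.

Start from $v=1$ and $E=\sum\gamma_j$, for which $\|e\|_\sigma\le e^{-c/\varepsilon}$. Use $\delta=2^{-l-2}\sigma$ at step $l$. The iteration converges quadratically, and $v-1$ stays exponentially small. For the limit, (12) gives $\langle vu,(E-L)vu\rangle=\langle u,\mathcal D_vu\rangle\ge0$. So $E$ is the top of the spectrum. ∎

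*Proof of Theorem (a).* Here $L$ represents $A_0$ on its top band. The coefficients $v_n$ decay exponentially. So does $w$ in $X$, uniformly in $s$, by the conjugation used in Lemma 4. Thus $\sum v_nT_nw|_{s=0}$ is an exponentially decaying eigenfunction at $\beta$. It has one sign by the Perron–Frobenius theorem. ∎

*Proof of Theorem (b).* Here $L$ is a direct integral of the band matrices of the $A_s$. All $A_s$ have the same spectrum, since the $x_n$ are dense in $\mathbb T^2$. So the eigenvalue of Lemma 5 corresponds to $\beta$.

The function $\Psi=\sum_nT_n[v(s)w]$ is periodic in $(x,X)$ and continuous. On each line it is a bounded nonzero solution at $\beta$. Let $\psi_+$ be any positive solution at $\beta$ on that line; one exists by the Allegretto–Piepenbrink theorem. We use the planar Liouville argument of Ref. [16]. For logarithmic cutoffs $\vartheta$,

$$\int\vartheta^2\psi_+^2|\nabla(\Psi/\psi_+)|^2\le4\int\Psi^2|\nabla\vartheta|^2\to0.$$

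Hence $\Psi$ is proportional to $\psi_+$. It has no zeros, and by compactness of $\mathbb T^4$ it is bounded away from zero. A square-integrable mode at $\beta$ could serve as $\psi_+$, which is impossible. ∎

### E. The threshold

*Proof of Theorem (c).* Let $B$ be Brownian motion from $0$ with generator $\kappa_0\nabla^2$, and let

$$Z=\mathbb E\exp\Big[iK\cdot B_T+\int_0^Tf(B_s,X)\,ds\Big].$$

In both complex continuations, $Z>0$ and $T^{-1}\ln Z\to\Lambda(K,X)$. Let $Z_0$ be its value at $K=X=0$, written with an independent copy $B'$. Following Ref. [12], introduce $u=(B+B')/2$ and $v=(B-B')/2$, which are independent and identically distributed. With $\phi(u)=g\cdot u+m\cdot X/2$,

$$\cos(g\cdot B+m\cdot X)+\cos(g\cdot B')=2\cos\phi(u)\cos\phi(v).$$

The corresponding difference is $-2\sin\phi(u)\sin\phi(v)$.

Expand the exponentials and use $c_{g,m}\ge0$ and $\partial_\alpha c_{g,m}\ge0$. Then $Z\partial_\alpha Z_0-Z_0\partial_\alpha Z$ is a nonnegative combination of squares $z^2$, where

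$$z=\mathbb E\Big[e^{iK\cdot u_T}\sin\phi_0(u_{s_0})\prod_l\cos\phi_l(u_{s_l})\Big].$$

For imaginary $K$ and real $X$, $z$ is real. For real $K$ and imaginary $X$, the symmetry $u\to-u$ makes $z$ imaginary. Therefore $H_x-\Lambda_0$ is nonincreasing in $\alpha$ and $H_k-\Lambda_0$ is nondecreasing. So $S_x$ is nondecreasing and $S_k$ is nonincreasing.

For strictness, fix $K\notin\mathbb Z^2$. The function $\Lambda(K,ib)-\Lambda_0$ is analytic in $\alpha>0$. At $\alpha=0$ the variable $X$ only translates the potential, so the function tends to $\Lambda(K,0)-\Lambda_0<0$ as $\alpha\to0$. It therefore cannot vanish on an interval.

Consequently, increasing $\alpha$ moves the set $\{q:H_k\le\Lambda_0\}$ into its former interior, uniformly on compact sets of $K$ away from the wells. Every path between distinct wells has a definite length in such a set. Thus $S_k$ decreases strictly. ∎

*Proof of Corollary (a).* Take $\nu^f=(2,0)$ and $\nu^s=(1,-1)$. Then $x=2r$, $X=r-r'$, and $O$ is a quarter turn. The cell problem separates:

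$$\Lambda(K,X)=\mu(K_1;s(X_1))+\mu(K_2;s(X_2)).$$

Along a coordinate axis, the line elements are $a(X)\,dX$ and $b(K)\,dK$. We know that $\mu(ia;s)$ increases with $s$, and that $\mu(K;s)\le\mu(0;s)$ for real $K$. Hence $\int^{X_j}a$ and $\int^{K_j}b$ are subsolutions in the whole plane. No path between wells is therefore shorter than an axis segment, and the two sides of (7) are $S_x$ and $S_k$.

As $\alpha\to0$, $S_x\to0$, while $S_k$ stays bounded below by the proof of (c). Next use the elementary bounds

$$\partial_s\mu(0;s)\ge\tfrac12,\qquad\mu(ia;s)-\mu(0;s)\le4a^2,\qquad\mu(0;s)-\mu(K;s)\le1.$$

They give $S_x\ge2\sqrt{2p\alpha}$ and $S_k\le\operatorname{arccosh}(1+1/p\alpha)$. At $\alpha=1/2p$ we obtain $S_x\ge2>\operatorname{arccosh}3\ge S_k$. Continuity and Theorem (c) complete the proof. ∎

*Proof of Corollary (b).* Describe the cell problem by the physical Bloch vector $k$ and the shift $Y$ in $r'=R_{\theta_0}r-Y$. Put $D'=R_{\theta_0}-R_\theta$. To leading order in $\theta-\theta_0$, the line elements of $S_x/\varepsilon$ and $S_k/\varepsilon$ are the maxima of $\operatorname{Im}k\cdot D'^{-1}dY$ and $\operatorname{Im}Y\cdot D'^{-T}dk$.

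The top band of the primary lattice has a gap of order $\sqrt p$ and Wannier functions concentrated at $r=\pi n$. Its hopping is [17]

$$J=4\pi^{-1/2}p^{3/4}e^{-2\sqrt p}[1+o(1)].$$

Set $\alpha=\lambda J/p$ and let $p\to\infty$. The cross term of $V$ is $O(J)$, and the $\alpha^2$ term is $o(J)$. By first-order perturbation theory, $(\Lambda-\text{const})/J$ converges locally uniformly to the principal eigenvalue $\Lambda^{\rm tb}(k,Y;\lambda)$ of

$$(hu)_n=\sum_{j=1,2}\Big[e^{i\pi k_j}u_{n+e_j}+e^{-i\pi k_j}u_{n-e_j}+2\lambda\cos\big((\mathsf Bn)_j-Y_j\big)u_n\Big].$$

Here $\mathsf B=\pi(R_{\theta_0}-1)$, and $u$ has the periods of the potential. By convexity, the actions converge as well.

Let $\mathsf C=\operatorname{diag}(1,-1)$, so that $\mathsf C\mathsf B^T\mathsf C=\mathsf B$. Expand $u$ in the waves $e^{im\cdot\mathsf Bn}$ and replace $m$ by $\mathsf Cm$. This is Aubry duality [18], and it gives

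$$\Lambda^{\rm tb}(k,Y;\lambda)=\lambda\,\Lambda^{\rm tb}(\mathsf CY/\pi,-\pi\mathsf Ck;1/\lambda).$$

Since $\mathsf CD'^{-1}\mathsf C=D'^{-T}$, this map exchanges the two line elements. Thus $S_k^{\rm tb}(\lambda)=S_x^{\rm tb}(1/\lambda)$.

The monotonicity in Theorem (c) passes to the limit, and it is strict by the same analyticity argument. So $S_x^{\rm tb}-S_k^{\rm tb}$ changes sign exactly at $\lambda=1$. Hence $\alpha_c=(J/p)[1+o(1)]$, which is (8). ∎

## IV. Conclusion

We have proved that the fundamental mode of an EIT moiré lattice undergoes an LDT, and we have located it near every Pythagorean angle. The threshold is the point where tunnelling in position and tunnelling in momentum have equal actions. This turns the Pythagorean approximant of Refs. [2,3] into an exact criterion. Equation (8) shows that the threshold of a deep lattice is independent of $\theta_0$ to leading order, in line with the observations of Refs. [2,5].

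The theorem concerns the lossless, phase-compensated lattice and its fundamental mode. It does not treat $\alpha=\alpha_c$. The allowed distance from $\theta_0$ depends on the parameters and is not computed, so no threshold value is certified at a prescribed angle such as $\pi/6$. Within this scope, a single commensurate unit cell determines whether the fundamental mode of the nearby aperiodic lattices is localized.
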